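\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prb}[thm]{Problem}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\vep{\varepsilon}
\def\Tor{\operatorname{Tor}}

\begin{document}
\title[Homology and homotopy of the Barratt--Milnor space]
{The homology and homotopy groups of the Barratt--Milnor space
and related constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all singular homology groups of the Barratt--Milnor space,
the shrinking wedge of $n$-spheres for $n\ge 2$, and we prove that all
its homotopy groups embed in its \v Cech homotopy groups. We also compute
the homology of the higher-dimensional Griffiths spaces, and give a
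shrinking wedge of simply connected finite complexes for which the
embedding fails.
\end{abstract}
\maketitle

\section{Introduction}

Let $\EE_n$ be the union of a null sequence of $n$-spheres with one common
point, $n\ge 2$. Barratt and Milnor \cite{BM} discovered in 1962 that this
$n$-dimensional compactum has uncountable rational singular homology in
every degree $q>1$ with $q\equiv 1 \pmod{n-1}$. Eda and Kawamura \cite{EK}
proved that $\EE_n$ is $(n-1)$-connected with $\pi_n(\EE_n)\cong\ZZ^\NN$,
and Kawamura \cite{Ka} treated $\pi_{n+1}(\EE_n)$ for $n\ge 3$. Brazas
\cite{B1} computed the \v Cech homotopy groups and showed that the
canonical map $\Psi_m:\pi_m(\EE_n)\to\check\pi_m(\EE_n)$ is onto for
$m\le 2n-1$. The isomorphism type of $\pi_{2n-1}(\EE_n)$ is the subject of
a conjecture in \cite{B2}.

As far as we know, the groups found by Barratt and Milnor have not been
determined, and it has not been decided whether the homology vanishes in
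all other degrees, or whether $\Psi_m$ is always injective. We settle these
three questions. For $q>n$ the group $H_q(\EE_n)$ is
$\ZZ^\NN/\bigoplus_\NN\ZZ$ if $q\equiv 1\pmod{n-1}$, and is zero otherwise
(Theorem~\ref{thm:homology}). The map $\Psi_m$ is injective for every $m$,
and we describe its image (Corollary~\ref{cor:spheres}). For example,
$\pi_3(\EE_2)\cong\ZZ^\NN$.

Injectivity holds for the shrinking wedge of copies of any simply connected
finite complex (Theorem~\ref{thm:main}). We show by an example that it can
fail when the summands have infinitely many homotopy types.

Our detection of nonzero homology classes parallels the method by which Eda, Karimov and Repov\v s
\cite{EKR} proved that a cell-like 2-dimensional continuum is nonaspherical.
They concatenate infinitely many shrinking loops and homotopies, and they
detect the resulting homology class in finite wedges, where its commutator
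length is unbounded. We adapt the second step, with
the number of Pontryagin products in place of commutator length. The
main ingredient of our proofs is a chain condition, which shows that the finite
wedges lose no information about the loop space. Its abelian prototype is
Specker's theorem that a finite subset of $\ZZ^\NN$ lies in a finitely
generated direct summand (see \cite[\S19]{F}).

\section{Preliminaries}\label{sec:prelim}

Spaces are Hausdorff and pointed, and maps and homotopies preserve base
points. We write $\Sigma$ for the reduced suspension, $\Omega$ for the loop
space, $[K,Y]$ for the set of homotopy classes, and $H_*$ for singular
homology, with integer coefficients unless others are shown.

The {\sl shrinking wedge} $E$ of finite complexes $X_1,X_2,\dots$ is the
subspace of $\prod_k X_k$ consisting of the points with at most one
coordinate different from the base point. Put $W_l=X_1\vee\dots\vee X_l$,
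and let $Y_k=X_k\vee Y_{k+1}$ be the union of the $X_i$ with $i\ge k$.
Collapsing the other summands gives retractions $r_l:E\to W_l$ and
$\rho_k:E\to Y_k$. The $r_l$ induce
\[
\Psi_m:\pi_m(E)\longrightarrow\check\pi_m(E)=\varprojlim_l\pi_m(W_l).
\]
Every neighborhood of the base point contains almost all $Y_k$. Hence
classes $a_k\in\pi_m(Y_k)$ have an {\sl infinite sum} $\sum_k a_k$, given by
infinite concatenation. If every $X_k$ is a copy of $X$, we write $E=E(X)$;
then each $Y_k$ is homeomorphic to $E$. Thus $\EE_n=E(S^n)$. In this case
$\iota_k$ is the class of the $k$-th sphere, and we put
\[
q_j=j(n-1)+1,\qquad
\Pi_m=\bigoplus_{j\ge1}\pi_m(S^{q_j})^\NN,\qquad
P=\ZZ^\NN\big/\textstyle\bigoplus_\NN\ZZ .
\]

We use the following classical results.

\begin{itemize}
\item[(A)] Let $X$ be a simply connected finite complex. Put $Q_1=\Omega X$
and $Q_r=\Omega\Sigma\bigl((\Omega X)^{\wedge r}\bigr)$ for $r\ge2$. If $W$
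is a finite wedge of copies of $X$ and $d\ge1$, then
$\Omega W\simeq Z\times Z'$, where $Z$ is a finite product of copies of
$Q_1,\dots,Q_d$ and $Z'$ is $d$-connected. This is Porter's decomposition
\cite{Po} followed by the Hilton--Milnor theorem \cite[Ch.~XI]{W}. By
Serre's theorem the homotopy groups of $Q_r$ are finitely generated.

\item[(B)] (Hilton; see \cite[Ch.~XI]{W}.) For a finite wedge $V$ of simply
connected spheres, $\pi_m(V)$ is the direct sum of the groups
$\pi_m(S^{\dim w})$, embedded by composition with the basic Whitehead
products $w$. For $\EE_n$ a product of $j$ classes $\iota_k$ has dimension
$q_j$, and $\check\pi_m(\EE_n)=\prod_w\pi_m(S^{\dim w})\cong\Pi_m$ \cite{B1}.

\item[(C)] (James, Bott, Samelson; see \cite[Chs.~VII, X]{W}.) If $W_l$ is a
wedge of $l$ spheres of dimension $n\ge2$, then $\Sigma\Omega W_l$ is
homotopy equivalent to a wedge of spheres, and $H_*(\Omega W_l)$ is the free
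associative ring on classes $x_1,\dots,x_l$ of degree $n-1$. The map
$\pi_q(W_l)\to H_{q-1}(\Omega W_l)$ takes $\iota_k$ to $x_k$, and takes
Whitehead products to graded commutators, up to sign.

\item[(D)] (The bar spectral sequence \cite{RS}.) Let $Y$ be simply
connected, let $U=H_*(\Omega Y)$ be torsion-free, and let $U^+$ be its part
of positive degree. There is a first quadrant spectral sequence converging
to $H_*(Y)$ whose $E^1$-term is the bar complex
$B_s(U)=(U^+)^{\otimes s}$. The column $s=1$ maps to $H_*(Y)$ by the
homology suspension, which is induced by the evaluation
$\Sigma\Omega Y\to Y$.

\item[(E)] (See \cite[\S\S38, 40, 42, 54]{F}.) For any abelian groups $A_k$,
the group $\prod_k A_k/\bigoplus_k A_k$ is algebraically compact, and so
are all its torsion-free quotients. A pure algebraically compact subgroup
is a direct summand. A torsion-free algebraically compact group $G$ is
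determined by the rank of its divisible part and the dimensions of $G/pG$,
and for $P$ these all equal $2^{\aleph_0}$. Consequently, if such a $G$
has cardinality at most $2^{\aleph_0}$ and contains a pure copy of $P$,
then $G\cong P$.
\end{itemize}

Fix a finite complex $X$. For a space $Y$, let $\Phi(Y)$ be the homotopy
fibre of the retraction $X\vee Y\to Y$, with projection
$\vep:\Phi(Y)\to X\vee Y$. Write $X\wedge G_+$ for
$(X\times G)/(*\times G)$. The next lemma is standard (cf.\ \cite{Gr}). We
include the proof because our base points are degenerate.

\begin{lmm}\label{lmm:fibre}
The following assertions hold for every space $Y$:
\begin{itemize}
\item[(1)] There is a homotopy equivalence
$\Phi(Y)\to X\wedge(\Omega Y)_+$, natural in $Y$;
\item[(2)] The map $\Omega\Phi(Y)\times\Omega Y\to\Omega(X\vee Y)$,
$(\alpha,\beta)\mapsto(\vep\alpha)\cdot\beta$, is a weak homotopy
equivalence; and
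\item[(3)] Suppose that all cells of $X$ other than the base point have
dimension at least $c\ge1$. Then $\Phi(Y)$ is $(c-1)$-connected. If $K$ is
a finite complex of dimension at most $d$, then every map
$\Sigma K\to X\wedge(\Omega Y)_+$ factors up to homotopy through
$1\wedge b_+$ for some $b:A\to\Omega Y$, where $A$ is a finite complex of
dimension at most $\max(0,d+1-c)$.
\end{itemize}
\end{lmm}

\begin{proof}
The space $\Phi(Y)$ is the union of two closed subspaces, $X\times\Omega Y$
and the contractible path space of $Y$. They meet in $*\times\Omega Y$, whose
inclusion in $X\times\Omega Y$ is a cofibration. Collapsing the path space
therefore gives (1). Assertion (2) holds because the retraction has a
section.

Let $G\to\Omega Y$ be a CW approximation. The space $X\wedge(\Omega Y)_+$ is
equivalent to the mapping cone of $\Omega Y\to X\times\Omega Y$, and mapping
cones preserve weak equivalences. Hence $X\wedge G_+$ is a CW approximation
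of it, and (3) follows by cellular approximation and compactness.
\end{proof}

\section{On the homotopy groups of $E(X)$ and $\EE_n$}\label{sec:homotopy}

T!he following theorem is the source of all our results on $\EE_n$. The map
$s$ in it depends on $f$ and need not be a loop map.

\begin{thm}\label{thm:main}
Let $X$ be a simply connected finite complex and $E=E(X)$. Then:
\begin{itemize}
\item[(1)] For every finite complex $K$ and every map $f:K\to\Omega E$ there
are an integer $l$ and a map $s:\Omega W_l\to\Omega E$ such that
$s\circ\Omega r_l\circ f\simeq f$; and
\item[(2)] For every $m\ge2$ the homomorphism $\Psi_m$ is injective, and its
image is a pure subgroup of $\check\pi_m(E)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:spheres}
For all $m,n\ge2$ the following assertions hold:
\begin{itemize}
\item[(1)] The map $\Psi_m:\pi_m(\EE_n)\to\check\pi_m(\EE_n)$ is injective,
and it is bijective for $m\le3n-3$. In particular,
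$\pi_{2n-1}(\EE_n)\cong\pi_{2n-1}(S^n)^\NN\oplus\ZZ^\NN$;
\item[(2)] The group $\pi_m(\EE_n)$ is isomorphic to the direct sum of the
torsion subgroup of $\Pi_m$ and a subgroup of $\ZZ^\NN$. If
$m\not\equiv1\pmod{n-1}$, then $\pi_m(\EE_n)\cong\Pi_m$; and
\item[(3)] Every element of $\pi_m(\EE_n)$ is an infinite sum $\sum_k a_k$,
where $a_k\in\pi_m(Y_k)$ is a finite sum of compositions $w\circ\alpha$. Here
$\alpha\in\pi_m(S^{\dim w})$, and $w$ is an iterated Whitehead product of one
or more copies of $\iota_k$ and possibly of elements of the groups
$\pi_i(Y_{k+1})$, $i\le m-n+1$.
\end{itemize}
\end{cor}

Since $Y_{k+1}$ is a copy of $\EE_n$ and $m-n+1<m$, assertion (3) describes
the image of $\Psi_m$ by recursion on $m$.

We need two lemmas. The first applies to an arbitrary shrinking wedge $E$ of
finite complexes. It uses the infinite concatenation of homotopies familiar
from \cite{EK, EKR}. Let $\Phi_k$ be the homotopy fibre of $Y_k\to Y_{k+1}$,
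with projection $\vep_k:\Phi_k\to Y_k$. Define
\[
\mu:\prod_{k\ge1}\Omega\Phi_k\to\Omega E,\qquad
\mu(\alpha_1,\alpha_2,\dots)=(\vep_1\alpha_1)\cdot(\vep_2\alpha_2)\cdots,
\]
where the $k$-th loop is traversed on $[t_k,t_{k+1}]$, $t_k=1-2^{1-k}$. The
map $\mu$ is continuous because the $k$-th loop lies in $Y_k$.

\begin{lmm}\label{lmm:product}
Let $K$ be a finite complex. Every map $f:K\to\Omega E$ is homotopic to
$\mu\circ(f_1,f_2,\dots)$ for some maps $f_k:K\to\Omega\Phi_k$. Their homotopy
classes are uniquely determined by the relations
\begin{equation}\label{eq:split}
\Omega\rho_k\circ f\ \simeq\
(\Omega\vep_k\circ f_k)\cdot(\Omega\rho_{k+1}\circ f)
\quad\text{in }\Omega Y_k .
\end{equation}
In particular, $\pi_m(E)\cong\prod_k\pi_m(\Phi_k)$ by infinite summation.
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:fibre}(2) we have
$\Omega\rho_k\circ f\simeq(\Omega\vep_k\circ f_k)\cdot g$ for unique classes
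$[f_k]$ and $[g]\in[K,\Omega Y_{k+1}]$. Retracting to $Y_{k+1}$ shows that
$g\simeq\Omega\rho_{k+1}\circ f$. So we may choose homotopies
\eqref{eq:split} for all $k$.

Perform them one after another, the $k$-th on the part $[t_k,1]$ of the loop
during the time interval $[t_k,t_{k+1}]$. When both the loop parameter and
the time are at least $t_k$, all values lie in $Y_k$. Hence we obtain a
continuous homotopy from $f$ to $\mu\circ(f_1,f_2,\dots)$.

Conversely, let $f\simeq\mu\circ(f_1,f_2,\dots)$. Since $\rho_k\vep_i$ is
null-homotopic for $i<k$, the map $\Omega\rho_k\circ f$ is homotopic to the
concatenation of the factors with $i\ge k$. This gives \eqref{eq:split}.
\end{proof}

\begin{lmm}\label{lmm:noether}
Let $K$ be a finite complex and $Q_r$ as in {\rm(A)}. Every subgroup of
$[K,Q_r]$ is finitely generated.
\end{lmm}

\begin{proof}
If $K$ is obtained from $K'$ by adding an $i$-cell, there is an exact
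sequence of groups $\pi_i(Q_r)\to[K,Q_r]\to[K',Q_r]$. Its first term is a
finitely generated abelian group. By induction, $[K,Q_r]$ is polycyclic.
\end{proof}

{\it Proof of\/} Theorem~\ref{thm:main}.
A pointed homotopy equivalence, applied in every summand, gives a homotopy
equivalence of shrinking wedges which is compatible with the $r_l$. We may
therefore assume that $X$ has one vertex and no 1-cells. Then $E$ is simply
connected, by Lemmas~\ref{lmm:fibre}(3) and~\ref{lmm:product}. This proves
(1) when $K$ has dimension $d=0$.

Let $d\ge1$ and assume (1) for complexes of smaller dimension. Let $f_k$ be
the components of $f$ given by Lemma~\ref{lmm:product}.

We first show that for each $k$ there are $l_k$ and a map
$\tau_k:\Omega W_{l_k}\to\Omega\Phi_k$ with
\begin{equation}\label{eq:onek}
f_k\simeq\tau_k\circ\Omega r_{l_k}\circ f .
\end{equation}
We identify $\Phi(Y)$ with $X\wedge(\Omega Y)_+$ throughout. By
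Lemma~\ref{lmm:fibre}(3), the adjoint of $f_k$ factors up to homotopy through
$1\wedge b_+$, where $b:A\to\Omega Y_{k+1}$ and $\dim A\le d-1$. The induction
hypothesis applies to $Y_{k+1}$, which is a copy of $E$. It gives a finite
wedge $W'=X_{k+1}\vee\dots\vee X_{l_k}$, with retraction $r:Y_{k+1}\to W'$, and
a map $s':\Omega W'\to\Omega Y_{k+1}$ such that
$s'\circ\Omega r\circ b\simeq b$. Hence
$\sigma=1\wedge s'_+:\Phi(W')\to\Phi_k$ satisfies
\[
\Omega\sigma\circ\Omega\Phi(r)\circ f_k\simeq f_k .
\]
For $Y=W'$ the map in Lemma~\ref{lmm:fibre}(2) is a homotopy equivalence,
since the spaces involved have the homotopy types of CW complexes. Let
$\varphi$ be the composite
\[
\Omega W_{l_k}\longrightarrow\Omega(X_k\vee W')\simeq
\Omega\Phi(W')\times\Omega W'\longrightarrow\Omega\Phi(W'),
\]
whose first map is induced by the retraction. Retracting \eqref{eq:split} to
$X_k\vee W'$ gives
$\varphi\circ\Omega r_{l_k}\circ f\simeq\Omega\Phi(r)\circ f_k$. So
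$\tau_k=\Omega\sigma\circ\varphi$ satisfies \eqref{eq:onek}.

It remains to replace the unbounded sequence $l_k$ by a single integer. By
(A), write $\Omega W_{l_k}\simeq Z_k\times Z_k'$, where $Z_k$ is a finite
product of copies of $Q_1,\dots,Q_d$ and $Z_k'$ is $d$-connected. Let
$p_k:\Omega W_{l_k}\to Z_k$ and $i_k:Z_k\to\Omega W_{l_k}$ be the projection
and the inclusion, and put $h_k=p_k\circ\Omega r_{l_k}\circ f$. Every map
$K\to Z_k'$ is null-homotopic, so
\[
f_k\simeq\tau_k\circ i_k\circ h_k .
\]
The coordinates of all the maps $h_k$ lie in the $d$ groups
$[K,Q_1],\dots,[K,Q_d]$, which do not depend on $k$. By
Lemma~\ref{lmm:noether} there is an $N$ such that, in each of these groups,
every coordinate is a word in the coordinates of $h_1,\dots,h_N$ belonging to
that group. Evaluate these words by multiplication and inversion of loops in
$Q_r$. We obtain maps $\omega_k:Z_1\times\dots\times Z_N\to Z_k$ with
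\[
h_k\simeq\omega_k\circ(h_1,\dots,h_N)\quad\text{for all }k .
\]
Put $l=\max(l_1,\dots,l_N)$. Then $(h_1,\dots,h_N)=p\circ\Omega r_l\circ f$
for a map $p:\Omega W_l\to Z_1\times\dots\times Z_N$. Define
\[
s=\mu\circ\bigl(\tau_k\circ i_k\circ\omega_k\circ p\bigr)_{k\ge1}.
\]
Then $s\circ\Omega r_l\circ f\simeq\mu\circ(f_1,f_2,\dots)\simeq f$, which
proves (1).

For (2), let $a\in\pi_m(E)=\pi_{m-1}(\Omega E)$. By (1) there are $l$ and a
homomorphism $s_*:\pi_m(W_l)\to\pi_m(E)$ with $s_*r_{l*}a=a$. If $\Psi_m(a)$
is zero, or is divisible by a given integer, then the same holds for
$r_{l*}a$, and hence for $a$.
\qed

\medskip
{\it Proof of\/} Corollary~\ref{cor:spheres}.
Injectivity is Theorem~\ref{thm:main}(2). Let $m\le3n-3$. By (B), an element of
$\check\pi_m(\EE_n)$ is given by coordinates $\alpha_k\in\pi_m(S^n)$ at
$\iota_k$ and $\beta_{ki}\in\pi_m(S^{2n-1})$ at $[\iota_k,\iota_i]$, $k<i$.
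Choose finitely many generators $\gamma_\nu$ of $\pi_m(S^{2n-1})$, and write
$\beta_{ki}=\sum_\nu c_{ki\nu}\gamma_\nu$. The $\gamma_\nu$ are suspensions by
the Freudenthal theorem, so composition with them is additive. Hence
\[
\sum_k\Bigl(\iota_k\circ\alpha_k+
\sum_\nu\bigl[\iota_k,\textstyle\sum_{i>k}c_{ki\nu}\iota_i\bigr]
\circ\gamma_\nu\Bigr)
\]
has the given coordinates. This proves (1).

Next we prove (2). Retracting onto consecutive pairs of spheres gives a
homomorphism $\pi_m(\EE_n)\to\pi_m(S^n\vee S^n)^\NN$. Infinite summation is a
right inverse, and it is additive because $\Psi_m$ is injective. There are
basic products of every length in two letters, so
$\pi_m(S^n\vee S^n)^\NN\cong\Pi_m$ by (B). Thus $\Pi_m$ is a direct summand of
$\pi_m(\EE_n)$, while $\pi_m(\EE_n)$ is a pure subgroup of a copy of $\Pi_m$.

The torsion subgroup of $\Pi_m$ is bounded. Bounded pure subgroups are direct
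summands, and bounded groups are direct sums of cyclic groups of prime power
order with unique multiplicities \cite[\S\S17, 27]{F}. So the torsion subgroup
of $\pi_m(\EE_n)$ splits off. It and the torsion subgroup of $\Pi_m$ are
summands of each other, and are therefore isomorphic. The complement embeds
in $\Pi_m$ modulo torsion, which is $0$ or $\ZZ^\NN$. Finally, $\pi_m(S^{q_j})$
is finite unless $m=q_j$ or $m=2q_j-1$, and both of these numbers are
congruent to $1$ modulo $n-1$.

For (3) we may assume $m\ge n$. By Lemma~\ref{lmm:product}, it suffices to
consider the image $a_k\in\pi_m(Y_k)$ of a class in $\pi_m(\Phi_k)$. This
class factors through $1\wedge b_+$, where $b:A\to\Omega Y_{k+1}$ and
$\dim A\le m-n$. By Theorem~\ref{thm:main}(1), the adjoint of $b$ factors up to
homotopy through some $\Sigma\Omega W_l$. By (C) and cellular approximation,
it factors through a map $v:V\to Y_{k+1}$, where $V$ is a finite wedge of
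simply connected spheres of dimension at most $m-n+1$. Thus $b$ factors through
$\Omega v$, and our class comes from $\pi_m(\Phi(V))$. So $a_k$ is the image
under $1\vee v$ of an element of the kernel of $\pi_m(S^n\vee V)\to\pi_m(V)$.
By (B), this kernel is the sum of the summands whose basic products involve
$S^n$.
\qed

\section{On the singular homology of $\EE_n$}\label{sec:homology}

\begin{thm}\label{thm:homology}
Let $n\ge2$ and $q\ge1$. Then
\[
H_q(\EE_n)\cong
\begin{cases}
\ZZ^\NN, & \text{if } q=n,\\
\ZZ^\NN/\bigoplus_\NN\ZZ, & \text{if } q=j(n-1)+1 \text{ for some } j\ge2,\\
0, & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{cor}
The Peano continuum $\EE_2\subset\RR^3$ has
$H_q(\EE_2)\cong\ZZ^\NN/\bigoplus_\NN\ZZ$ for every $q\ge3$.
\end{cor}

In this section $E=\EE_n$ and $U=H_*(\Omega E)$. Let $I=U^+/(U^+)^2$ be the
graded group of indecomposables of the Pontryagin ring $U$.

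\begin{lmm}\label{lmm:loop}
The following assertions hold:
\begin{itemize}
\item[(1)] $U$ is torsion-free, and it vanishes in all degrees not divisible
by $n-1$;
\item[(2)] $I$ is torsion-free, and the homology suspension induces an
isomorphism $I_{q-1}\to H_q(E)$ for every $q\ge1$; and
\item[(3)] The Hurewicz map $\pi_q(E)\to H_q(E)$ is onto for every $q\ge1$.
\end{itemize}
\end{lmm}

\begin{proof}
Finitely many homology classes of $\Omega E$, with any coefficients, come
from a single map of a finite complex. Theorem~\ref{thm:main}(1) therefore
gives the following:
\begin{itemize}
\item[($*$)] For any finite set of such classes there are $l$ and
$s:\Omega W_l\to\Omega E$ such that $s_*(\Omega r_l)_*$ fixes each of them.
In particular, $(\Omega r_l)_*$ is injective on their span.
\end{itemize}
Together with (C), this proves (1).

Let $\FF$ be a prime field. By (1),
$U_\FF=U\otimes\FF=H_*(\Omega E;\FF)$, and this is a connected graded Hopf
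algebra. We claim that
\begin{equation}\label{eq:tor}
\Tor^{U_\FF}_i(\FF,\FF)=0\quad\text{for } i\ge2 .
\end{equation}
Every finite subset of $U_\FF$ lies in a finite-dimensional graded
subcoalgebra. So $U_\FF$ is the directed union of its finitely generated
graded Hopf subalgebras $C$. Since $\Tor$ commutes with directed unions, it
suffices to prove \eqref{eq:tor} for such a $C$, in internal degrees up to an
arbitrary bound $D$.

The algebra $C$ is finite-dimensional in each degree. By ($*$), for some $l$
the Hopf algebra map $C\to T=H_*(\Omega W_l;\FF)$ is injective in degrees at
most $D$. Let $C'$ be its image. The bar complexes of $C$ and $C'$ agree in
internal degrees at most $D$. By the Milnor--Moore theorem
\cite[Theorem 4.4]{MM}, $T$ is free as a module over its Hopf subalgebra $C'$.
Hence
\[
\Tor^{C'}_i(\FF,\FF)\cong\Tor^T_i(\FF,T\otimes_{C'}\FF).
\]
The right-hand side vanishes for $i\ge2$, because $\FF$ has a free resolution
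of length one over the free associative algebra $T$. This proves
\eqref{eq:tor}.

The bar complex $B=B(U)$ consists of torsion-free groups, and $B\otimes\FF$ is
the bar complex of $U_\FF$. For $i\ge2$, the middle term of the universal
coefficient sequence
\[
0\to H_i(B)\otimes\FF\to H_i(B\otimes\FF)\to
\Tor^\ZZ_1(H_{i-1}(B),\FF)\to0
\]
is zero by \eqref{eq:tor}. The finite fields show that $H_i(B)$ is
torsion-free for all $i\ge1$. The field $\QQ$ then shows that $H_i(B)=0$ for
$i\ge2$. Since $H_0(B)=\ZZ$ and $H_1(B)=I$, the spectral sequence (D)
collapses and gives (2).

By (2) and ($*$), every class in $H_q(E)$ comes from a map
$\Sigma\Omega W_l\to E$. The domain is equivalent to a wedge of spheres, so
(3) follows.
\end{proof}

The next lemma takes the place of the commutator length estimate in
\cite{EKR}. It is a special case of Naslund's computation \cite{N} of the
partition rank of a diagonal tensor, and the proof is Tao's slice rank
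argument \cite{T}.

\begin{lmm}\label{lmm:rank}
Let $S$ be a finite set, $\FF$ a field and $j\ge1$. Suppose that
$\Delta:S^j\to\FF$ vanishes off the diagonal, has exactly $M$ nonzero values
on the diagonal, and can be written as
\[
\Delta(i_1,\dots,i_j)=\sum_{\nu=1}^R
a_\nu(i_1,\dots,i_{e_\nu})\,b_\nu(i_{e_\nu+1},\dots,i_j),
\qquad 1\le e_\nu<j .
\]
Then $M\le R$.
\end{lmm}

\begin{proof}
If $j=1$, the sum is empty and $M=0$. Let $j\ge2$. After restricting $S$ we
may assume that $|S|=M$ and that all diagonal values are nonzero. Let $R_1$ be
the number of terms with $e_\nu=1$. The functions $v:S\to\FF$ satisfying
$\sum_i v(i)a_\nu(i)=0$ for all these terms form a space of dimension at least
$M-R_1$. One of them has at least $M-R_1$ nonzero values, because a subspace of
$\FF^S$ of dimension $e$ projects onto some set of $e$ coordinates.

Multiply the identity by $v(i_1)$ and sum over $i_1$. We obtain a diagonal
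function of $j-1$ variables with at least $M-R_1$ nonzero values, written in
the same form with $R-R_1$ terms. By induction, $M-R_1\le R-R_1$.
\end{proof}

{\it Proof of\/} Theorem~\ref{thm:homology}.
By Lemma~\ref{lmm:loop}, $H_q(E)$ is torsion-free, and it vanishes unless
$q=q_j$ for some $j\ge1$. For $q=n$, the Hurewicz theorem and \cite{EK} give
$H_n(E)\cong\pi_n(E)\cong\ZZ^\NN$. So let $q=q_j$ with $j\ge2$.

We first show that $H_q(E)$ is algebraically compact. Cover
$Y_k=S^n\vee Y_{k+1}$ by the $k$-th sphere minus its base point and by the
union of $Y_{k+1}$ with an open disc about that point. Since $q>n$, the
Mayer--Vietoris sequence shows that the retraction $Y_k\to Y_{k+1}$ is an
isomorphism on $H_q$. The composite $\Phi_k\to Y_k\to Y_{k+1}$ is
null-homotopic. Hence the Hurewicz map
\[
\pi_q(E)\cong\prod_k\pi_q(\Phi_k)\longrightarrow H_q(E)
\]
vanishes on $\bigoplus_k\pi_q(\Phi_k)$. It is onto by Lemma~\ref{lmm:loop}(3).
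By (E), $H_q(E)$ is algebraically compact. Its cardinality is at most
$2^{\aleph_0}$, since $E$ has only that many singular simplices.

It remains to find a pure copy of $P$. Divide the spheres into consecutive
blocks of $j$. Write $\iota_{i,1},\dots,\iota_{i,j}$ for the classes of the
$i$-th block, and $x_{i,1},\dots,x_{i,j}$ for the corresponding loop homology
classes. Put
\[
w_i=[\iota_{i,1},[\iota_{i,2},\dots,[\iota_{i,j-1},\iota_{i,j}]\dots]] .
\]
This class dies when the first sphere of its block is collapsed, so it belongs
to $\pi_q(\Phi_k)$ for $k=(i-1)j+1$. Therefore $c=(c_i)\mapsto\sum_i c_iw_i$ is
a homomorphism $\ZZ^\NN\to\pi_q(E)$. Followed by the Hurewicz map, it induces
\[
\theta:P\longrightarrow H_q(E).
\]

Let $\FF$ be a prime field, and suppose that the class $\theta[c]$ vanishes in
$H_q(E)\otimes\FF$. Let $u\in U_{q-1}$ be the Hurewicz image of the adjoint of
$\sum_i c_iw_i$. Its homology suspension is $\pm\theta[c]$. By
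Lemma~\ref{lmm:loop}, the image of $u$ in $U_\FF$ is a finite sum
$\sum_{\nu=1}^R a_\nu b_\nu$, with $a_\nu$ of degree $e_\nu(n-1)$, $b_\nu$ of
degree $(j-e_\nu)(n-1)$, and $1\le e_\nu<j$.

Retract onto the first $N$ blocks. By (C), $u$ goes to
\[
\sum_{i\le N}\pm c_i\,
[x_{i,1},[x_{i,2},\dots,[x_{i,j-1},x_{i,j}]\dots]] .
\]
Let $\Delta(i_1,\dots,i_j)\in\FF$ be the coefficient of the monomial
$x_{i_1,1}x_{i_2,2}\cdots x_{i_j,j}$. Then $\Delta$ vanishes off the diagonal
and $\Delta(i,\dots,i)=\pm c_i$. The images of the products $a_\nu b_\nu$
express $\Delta$ in the form required by Lemma~\ref{lmm:rank}. Hence at most
$R$ of $c_1,\dots,c_N$ are nonzero in $\FF$. As $R$ does not depend on $N$,
almost all $c_i$ vanish in $\FF$.

Taking $\FF=\QQ$, we see that $\theta$ is injective. Taking $\FF=\ZZ/p$, we see
that $\theta[c]\in pH_q(E)$ implies $[c]\in pP$. Since $H_q(E)$ is
torsion-free, $\theta(P)$ is a pure subgroup. Now (E) gives $H_q(E)\cong P$.
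\qed

\section{Griffiths spaces and some related constructions}

Let $E'$ and $E''$ be the unions of the odd-numbered and of the even-numbered
spheres of $\EE_n$. Attach an unreduced cone to each of them, and call the
resulting space $\mathcal G_n$. It is a cell-like $(n+1)$-dimensional Peano
continuum. For $n=1$ this construction gives the Griffiths space, which is
discussed in \cite{EKR}.

\begin{thm}
Let $n\ge2$ and $q\ge1$. Then $H_q(\mathcal G_n)\cong P$ if $q=j(n-1)+1$ for
some $j\ge2$, and $H_q(\mathcal G_n)=0$ otherwise.
\end{thm}

\begin{proof}
Cover $\mathcal G_n$ by the complement of $\EE_n$, which has two contractible
components, and by the complement of the two vertices, which deformation
retracts to $\EE_n$. The intersection is equivalent to $E'\sqcup E''$. In
positive degrees the map $H_q(E')\oplus H_q(E'')\to H_q(\EE_n)$ has a left
inverse given by the two retractions. The Mayer--Vietoris sequence therefore
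identifies $H_q(\mathcal G_n)$ with the direct summand
\[
L_q=\ker\bigl(H_q(\EE_n)\to H_q(E')\oplus H_q(E'')\bigr),
\]
as in \cite{EK}. Clearly $L_n=0$, and by Theorem~\ref{thm:homology} only the
degrees $q=q_j$ with $j\ge2$ remain.

Each product $w_i$ in the preceding proof involves both an odd and an even
sphere. So both retractions kill $\sum_i c_iw_i$, by the injectivity of
$\Psi_q$. Thus $L_q$ is a direct summand of $H_q(\EE_n)$ containing
$\theta(P)$, and $L_q\cong P$ by (E).
\end{proof}

The proof of Theorem~\ref{thm:main} depends on having only finitely many groups
$[K,Q_r]$ to consider. The next example shows that the conclusion fails for
general simply connected summands. Let $p_k$ be the $k$-th prime, and let
$M_k=S^n\cup_{p_k}e^{n+1}$, where $n\ge2$.

\begin{thm}
For the shrinking wedge $E$ of $S^n,M_1,M_2,\dots$, the kernel of $\Psi_{3n-2}$
contains an element of infinite order.
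\end{thm}

\begin{proof}
Write $E=S^n\vee Y$, and let $\iota$ be the class of $S^n$. By
Lemmas~\ref{lmm:fibre}(3) and~\ref{lmm:product}, $Y$ is $(n-1)$-connected. Let
$g_k$ generate $\pi_n(M_k)=\ZZ/p_k$, and put
\[
u=\sum_{k\text{ odd}}g_k,\qquad v=\sum_{k\text{ even}}g_k,\qquad
\xi=[v,[u,\iota]]\in\pi_{3n-2}(E).
\]
In every finite wedge the images of $u$ and $v$ have coprime finite orders.
Since the Whitehead product is bilinear, $\Psi_{3n-2}(\xi)=0$.

The retractions onto the $M_k$ show that $u$ and $v$ are linearly independent
over $\ZZ$. Let $Y'\to Y$ be a CW approximation. By Lemma~\ref{lmm:fibre}, the
map $S^n\vee Y'\to E$ is a weak equivalence. By the Hurewicz theorem and the
divisibility of $\QQ$, there is a map $Y'\to K(\QQ^2,n)$ taking $u,v$ to a
basis $a,b$.

The rational homotopy Lie algebra of a wedge of simply connected complexes is
the free product of those of the summands \cite[\S24]{FHT}. For
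$S^n\vee K(\QQ^2,n)$, its enveloping algebra is thus the free product of the
tensor algebra on one class $x$ and the free graded commutative algebra on
$a,b$. There $\xi$ goes to $\pm bax\pm bxa\pm axb\pm xab$, which is nonzero.
Hence $\xi$ has infinite order.
\end{proof}

\begin{rmk}
{\rm
By Lemma~\ref{lmm:loop}(3), every homology class of $\EE_n$ of positive degree
is spherical. However, the Hurewicz map does not split in the degrees $q_j$
with $j\ge2$. Indeed, $P$ contains a copy of $\QQ$, whereas $\pi_{q_j}(\EE_n)$
does not, by Corollary~\ref{cor:spheres}(2). Hence $\EE_n$ does not have the
weak homotopy type of a wedge of Moore spaces.
}
\end{rmk}

\begin{prb}
Let $X$ be a connected finite complex which is not simply connected. Is
$\Psi_m:\pi_m(E(X))\to\check\pi_m(E(X))$ injective for every $m\ge2$?
\end{prb}

\begin{thebibliography}{99}

\bibitem{BM} M. G. Barratt and J. Milnor, {\it An example of anomalous
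singular homology}, Proc. Amer. Math. Soc. {\bf 13} (1962), 293--297.

\bibitem{B1} J. Brazas, {\it The \v Cech homotopy groups of a shrinking wedge
of spheres}, arXiv preprint.

\bibitem{B2} J. Brazas, {\it Identities for Whitehead products and infinite
sums}, arXiv preprint.

\bibitem{EKR} K. Eda, U. H. Karimov and D. Repov\v s, {\it A nonaspherical
cell-like 2-dimensional simply connected continuum and related constructions},
Topology Appl. {\bf 156} (2009), 515--521.

\bibitem{EK} K. Eda and K. Kawamura, {\it Homotopy and homology groups of the
$n$-dimensional Hawaiian earring}, Fund. Math. {\bf 165} (2000), 17--28.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Rational Homotopy
Theory}, Springer, New York, 2001.

\bibitem{F} L. Fuchs, {\it Infinite Abelian Groups}, Vol. I, Academic Press,
New York, 1970.

\bibitem{Gr} B. Gray, {\it A note on the Hilton--Milnor theorem}, Topology
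{\bf 10} (1971), 199--201.

\bibitem{Ka} K. Kawamura, {\it Low dimensional homotopy groups of suspensions
of the Hawaiian earring}, Colloq. Math. {\bf 96} (2003), 27--39.

\bibitem{MM} J. Milnor and J. C. Moore, {\it On the structure of Hopf
algebras}, Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{N} E. Naslund, {\it The partition rank of a tensor and $k$-right
corners in $\mathbb F_q^n$}, J. Combin. Theory Ser. A {\bf 174} (2020), 105190.

\bibitem{Po} G. J. Porter, {\it The homotopy groups of wedges of suspensions},
Amer. J. Math. {\bf 88} (1966), 655--663.

\bibitem{RS} M. Rothenberg and N. E. Steenrod, {\it The cohomology of
classifying spaces of $H$-spaces}, Bull. Amer. Math. Soc. {\bf 71} (1965),
872--875.

\bibitem{T} T. Tao, {\it A symmetric formulation of the
Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 2016.

\bibitem{W} G. W. Whitehead, {\it Elements of Homotopy Theory}, Springer,
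New York, 1978.

\end{thebibliography}
\end{document}
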